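# Stochastic Processes Associated with Finite-Energy Solutions of the Sine-Gordon Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stochastic process with density proportional to $\phi_x^2$ is constructed for every smooth finite-energy solution $\phi$ of the sine-Gordon equation. It extends the process of Yajima and Ujino, which required a traveling wave. Almost every sample path is shown to have an asymptotic velocity, whose law is expressed by the scattering data. No assumption is made on the number of solitons, their velocities, or the rate of spatial decay. The proof combines a monotonicity formula derived from the Lax pair with the order-preserving property of one-dimensional diffusions.

**Keywords:** stochastic process, sine-Gordon equation, forward Kolmogorov equation, asymptotic velocity, scattering data

## 1. Introduction

A conservation law with a nonnegative density can often be read as the forward Kolmogorov equation of a diffusion. The best-known example is Nelson's process for the Schrödinger equation [1], constructed under a finite-energy condition by Carlen [2]. Its paths have asymptotic velocities in free motion and in potential scattering [3,4]. Nawa used it to study blowup for nonlinear Schrödinger equations [5].

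Yajima and Ujino [6] made such a construction for the sine-Gordon (SG) equation
$$\phi_{xt}=m^2\sin\phi .\tag{1.1}$$
For a traveling wave $\phi$ they obtained a diffusion with density proportional to $\phi_x^2$. Their simulations and a deterministic approximation indicated that the paths acquire the velocity of the wave. They left open the solutions whose profile changes in time, beginning with the two-soliton solution.

There are two difficulties. First, $\phi_x$ may have zeros at which the flux does not vanish, as it does for a breather. Carlen's condition then fails. The superposition principle [7] gives weak solutions under weaker integrability conditions, but does not give uniqueness. Second, steepest descent describes the field at large times for generic data with weighted decay [8,9], whereas a finite-energy solution may contain infinitely many solitons. Even complete knowledge of the limiting density would not exclude paths that wander among different velocities forever.

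In this paper we rescale $t$ so that $m=1$. We consider any real smooth solution on $\mathbb R^2$ with $\phi_x(\cdot,0)\not\equiv0$ and
$$\sup_{t\ge0}\int(\phi_x^2+1-\cos\phi)\,dx<\infty .\tag{1.2}$$
This bound holds for every smooth solution of finite energy in laboratory coordinates, since $\int(\phi_x^2/2+1-\cos\phi)\,dx$ is the energy flux through a characteristic. We construct a process $X_t$ with density proportional to $\phi_x^2$ (Theorem 1). We then prove that
$$V=\lim_{t\to\infty}X_t/t\quad\text{exists almost surely,}$$
and we determine the law of $V$ from the transmission coefficient (Theorem 2).

The process is constructed in §2, and the spectral measure is introduced in §3. In §4 we estimate the transport of density across rays. The sample paths are treated in §5, and §6 contains examples and conclusions.

## 2. Forward Kolmogorov Equation for General Solutions

### 2.1 Drift and diffusion coefficients

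By (1.2), $\sin(\phi/2)\in H^1(\mathbb R)$ for each $t\ge0$, so $\cos\phi\to1$ as $|x|\to\infty$. Put
$$p=N\phi_x^2,\qquad j=-2N(1-\cos\phi),$$
where $N$ normalizes $p(\cdot,0)$. Equation (1.1) gives $p_t+j_x=0$. Integration and dominated convergence show that $p(\cdot,t)$ remains a probability density, and that $R(x,t)=\int_x^\infty p(y,t)\,dy$ satisfies
$$R_x=-p\le0,\qquad R_t=j\le0.\tag{2.1}$$

Fix a smooth bounded function $D(x,t)\ge0$, for example a constant. The conservation law is the forward Kolmogorov equation of
$$dX_t=\frac{j+(Dp)_x}{p}\,dt+\sqrt{2D}\,dB_t.\tag{2.2}$$
For a kink of velocity $v$ we have $j/p=v$, and $D=\alpha\phi_x^{n-1}/(2n+2)$ gives exactly the equation of [6].

We remove the singularity at $p=0$ by a change of clock of Sundman type. Let $Z_s=(x_s,t_s)$ be the maximal solution of
$$dx_s=\{j+(Dp)_x\}\,ds+\sqrt{2Dp}\,dB_s,\qquad dt_s=p\,ds,\tag{2.3}$$
where $t_0=0$ and $x_0$ has density $p(\cdot,0)$. The square root of a smooth nonnegative function is locally Lipschitz, so $Z$ exists and is pathwise unique. Define
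$$X_t=x_{s(t)},\qquad s(t)=\inf\{s:t_s>t\}.$$

**Theorem 1.** *Almost surely $t_s$ increases to infinity, and $X_t$ has density $p(\cdot,t)$ for every $t\ge0$. If the set $\{\cos\phi=-1\}$ has zero area, then $X$ is a continuous weak solution of (2.2). It is then the only one in law with these densities.*

The area condition holds for analytic solutions, and it is not needed in the later sections.

### 2.2 Regularized processes

Take a smooth nonincreasing $\chi$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set
$$R_n=\Big(1-\frac1n\Big)\chi(x-n)\{1-\chi(-x-n)(1-R)\}+\frac1{n(1+e^x)},\qquad D_n=\chi(|x|-n)D+\frac1n .$$
Then $p_n=-\partial_xR_n>0$ and $j\le j_n=\partial_tR_n\le0$. Also $(R_n,D_n)\to(R,D)$ locally uniformly with all derivatives.

With $p_n,j_n,D_n$, equation (2.2) is uniformly elliptic, and on each finite time interval its coefficients are bounded with bounded derivatives. Its solution $X^n$ with initial density $p_n(\cdot,0)$ therefore has density $p_n(\cdot,t)$.

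For Lipschitz coefficients and a smooth density, the time reversal of a diffusion with drift $b$ and diffusion coefficient $\sigma$ is a diffusion with drift $-b+(\sigma^2p)_x/p$ and the same $\sigma$ [10]. Here reversal on $[0,T]$ changes the sign of $j_n/p_n$ only. Subtracting the two equations gives the decomposition of Lyons and Zheng [11]:
$$X^n_{t'}-X^n_t=\int_t^{t'}\frac{j_n}{p_n}(X^n_r,r)\,dr+\frac{M_{t'}-M_t+\bar M_{T-t'}-\bar M_{T-t}}2 .$$
The forward and reversed martingales $M,\bar M$ have quadratic variation at most $CT$. The integrand is nonpositive, and its expected modulus is bounded by (1.2). Doob's inequality now shows that $\sup_{t\le T}|X^n_t|$ is tight, and that
$$W^n_T=\sup_{t\le t'<T}(X^n_{t'}-X^n_t)\quad\text{satisfies}\quad\mathbb E(W^n_T)^2\le CT,\tag{2.4}$$
with $C$ independent of $n$.

### 2.3 Proof of Theorem 1

Let $Z^n$ solve (2.3) with the regularized coefficients, the same Brownian motion, and initial points converging almost surely to $x_0$. Its time change is $X^n$. The coefficients converge locally uniformly to locally Lipschitz ones. By the usual Gronwall estimate, along a subsequence $Z^n\to Z$ almost surely, uniformly on compact subintervals of the lifetime of $Z$.

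For an open set $O$,
$$\mathbb E\int1_O(Z^n_s)\,ds=\mathbb E\int\frac{1_O}{p_n}(X^n_t,t)\,dt\le|O|.$$
By Fatou's lemma and outer regularity, the expected time spent by $Z$ in any Borel set is at most its area. Hence $Z$ is unbounded, whether its lifetime is finite or not. But
$$\sup\{|x_s|:t_s<T\}\le\liminf_n\sup_{t\le T}|X^n_t|<\infty\quad\text{a.s.}$$
by tightness. Thus $t_s\uparrow\infty$.

We have $X^n_t\to X_t$ whenever $s(\cdot)$ is continuous at $t$, which is almost sure for all but countably many $t$. So $X_t$ has density $p(\cdot,t)$ for these $t$, and for all $t$ by right continuity. Fatou's lemma also gives
$$\mathbb EW_T^2\le CT,\qquad W_T=\sup\{x_{s'}-x_s:s\le s',\ t_{s'}<T\}.\tag{2.5}$$

Now assume the area condition. Almost everywhere on $\{\phi_x=0\}$ we have $\sin\phi=\phi_{xt}=0$. Hence $\{p=0,\ j\ne0\}$ has zero area, and $Z$ spends no time there. Points with $p=j=0$ are rest points of (2.3), so they are never reached, because $t_s\uparrow\infty$. Thus $p(Z_s)>0$ for almost every $s$. The clock $t_s$ is strictly increasing, and the time change turns (2.3) into (2.2).

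Conversely, let $X'$ solve (2.2) with densities $p$. It spends no time in $\{p=0\}$. The clock $\int_0^tdr/p(X'_r,r)$ is finite, since its expected increment inside a bounded set is at most the area of that set. In this clock $(X'_t,t)$ solves (2.3), which proves uniqueness in law. ∎

## 3. Lax Pair and the Spectral Measure of the Density

### 3.1 Jost solutions

The SG equation is the compatibility condition [12] of
$$\psi_x=\begin{pmatrix}-i\lambda&-q\\q&i\lambda\end{pmatrix}\psi,\qquad\psi_t=\frac i{4\lambda}S\psi,\qquad S=\begin{pmatrix}\cos\phi&\sin\phi\\\sin\phi&-\cos\phi\end{pmatrix},\tag{3.1}$$
where $q=\phi_x/2$. Write
$$\eta=\operatorname{Im}\lambda>0,\qquad w=w(\lambda)=\frac1{4|\lambda|^2},\qquad\gamma=\lambda x-\frac t{4\lambda}.$$
Then $\operatorname{Im}\gamma=\eta(x+wt)$, and we call $w$ the speed of $\lambda$.

There are solutions $\psi^\pm=e^{\pm i\gamma}f^\pm$, holomorphic in $\lambda$, with $f^+\to(0,1)^{\mathsf T}$ as $x\to+\infty$ and $f^-\to(1,0)^{\mathsf T}$ as $x\to-\infty$. To see that (1.2) suffices, write the $x$-equation with its boundary condition as
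$$f_1^+(x)=\int_x^\infty e^{2i\lambda(y-x)}qf_2^+\,dy,\qquad f_2^+(x)=1-\int_x^\infty qf_1^+\,dy.\tag{3.2}$$
Young's inequality gives $\|f_1^+\|_2\le\|q\|_2\|f_2^+\|_\infty/(2\eta)$. So (3.2) is a contraction for $f_2^+$ on any right half-line where $\|q\|_2^2\le\eta$. The case of $f^-$ is symmetric. We solve at $t=0$ and continue by $f^\pm_t=(i/4\lambda)(S\pm1)f^\pm$. Since $S\to\operatorname{diag}(1,-1)$ boundedly as $|x|\to\infty$, the boundary conditions persist by dominated convergence.

The inverse transmission coefficient $a(\lambda)=\det(f^-,f^+)$ is independent of $P=(x,t)$. Define
$$A_P^\pm=-\log\|f^\pm\|,\qquad G=-\log|a|,\qquad d_P=G-A_P^+-A_P^-\ge0,$$
and $n^\pm=f^\pm/\|f^\pm\|$. From (3.1), $\operatorname{Re}(i/4\lambda)=\eta w$ and $-1\le S\le1$, we find
$$\partial_xA^+=-2\eta|n_1^+|^2,\qquad\partial_xA^-=2\eta|n_2^-|^2,\qquad\partial_tA^+\le0\le\partial_tA^-.\tag{3.3}$$
Hence $A^\pm_P$ and $d_P$ lie in $[0,G]$. By (3.2), $f_1^+\to0$ as $x\to-\infty$. Therefore $A^+\uparrow G$ as $x\to-\infty$, and likewise $A^-\uparrow G$ as $x\to+\infty$.

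**Lemma 1.** *For every $\tau$,* $\ \int_0^\infty d_{(t-\tau,\,t)}\,dt\le3G(1+G)/\eta$.

*Proof.* Put $\zeta=|n_1^+|^2+|n_2^-|^2$. By (3.3), the integral of $\zeta$ along the line is at most $G/\eta$. If $\zeta\le1/3$, then $e^{-d}=|\det(n^-,n^+)|\ge1-3\zeta/2$, so $d\le3\zeta$. Otherwise $d\le G\le3G\zeta$. ∎

### 3.2 Spectral measure

Let
$$Q(\lambda,z)=\frac1{2\operatorname{Im}z}\log\left|\frac{\lambda-\bar z}{\lambda-z}\right|\quad(\operatorname{Im}z>0),\qquad Q(\lambda,z)=\frac\eta{|\lambda-z|^2}\quad(z\in\mathbb R).$$
By the Riesz representation theorem [13], a nonnegative superharmonic function $u\not\equiv\infty$ on the upper half-plane equals $c_0\eta+\int Q(\lambda,z)\,\nu_u(dz)$. Here $c_0\ge0$, and $\nu_u$ is a unique positive measure on the closed half-plane. We have
$$Q(\lambda,z)\le C(\eta|\lambda-z|)^{-1/2}.\tag{3.4}$$
Indeed, with $y=\operatorname{Im}z$ we have $Q=(4y)^{-1}\log(1+4\eta y/|\lambda-z|^2)$. Use $\log(1+s)\le4s^{1/4}$ if $y\ge\eta/2$. If $y<\eta/2$, use $\log(1+s)\le s$ and $|\lambda-z|\ge\eta/2$.

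As $\eta\to\infty$, $\eta Q(i\eta,z)\to1$. By (3.4), its averages over $\eta\in[H,2H]$ are bounded uniformly in $z$ and $H$. If $\eta u(i\eta)$ has a finite limit, Fatou's lemma and dominated convergence therefore show that $c_0=0$ and that the limit is the mass of $\nu_u$.

The functions $A_P^\pm$ and $G$ are superharmonic in $\lambda$. For $\lambda=i\eta$ and $\eta\to\infty$, (3.2) gives $f^+\to(0,1)^{\mathsf T}$ uniformly and $2\eta f_1^+\to q$ in $L^2$. By (3.3), $2\eta A_P^+\to\int_x^\infty q^2=R(P)/(4N)$. The same argument applies to $A^-_P$ and $G$. We obtain
$$8NA_P^\pm=\int Q\,d\nu_P^\pm,\qquad 8NG=\int Q\,d\nu,\tag{3.5}$$
where $\nu_P^+$, $\nu_P^-$ and $\nu$ have masses $R(P)$, $1-R(P)$ and $1$.

The probability measure $\nu$ expresses the canonical factorization of $a$:
$$\nu=16N\sum_l(\operatorname{Im}\lambda_l)\,\delta_{\lambda_l}-\frac{8N}\pi\log|a(\xi)|\,d\xi+\nu_{\rm sing}.\tag{3.6}$$
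Here $\lambda_l$ are the zeros of $a$, counted with multiplicity, and $\xi\in\mathbb R$. The singular measure $\nu_{\rm sing}$ on $\mathbb R$ comes from a possible singular inner factor. Let $\mu$ be the law of $w(z)\in(0,\infty]$ under $\nu$.

By (3.4) and the Cauchy–Schwarz inequality, for every bounded region $\mathcal A$ of the upper half-plane,
$$\iint_{\mathcal A}\eta(1+G)^2\,d^2\lambda<\infty.\tag{3.7}$$

### 3.3 Averages over semicircles

As in Carleman's formula [14], we take the first sine coefficient on the semicircle of speed $w$:
$$\langle u\rangle(w)=\frac{8N\sqrt w}\pi\int_0^\pi u\Big(\frac{e^{i\vartheta}}{2\sqrt w}\Big)\sin\vartheta\,d\vartheta.$$
Then $\langle\eta\rangle=2N$, and the sine expansion of $Q$ gives $\langle Q(\cdot,z)\rangle=8N\min\{w,w(z)\}$. Therefore
$$K_P^\pm:=\langle A_P^\pm\rangle=\int\min\{w,w(z)\}\,d\nu_P^\pm,\qquad K:=\langle G\rangle=\int\min\{w,w'\}\,\mu(dw').\tag{3.8}$$
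These functions are concave and nondecreasing, and they vanish at $w=0$. Their slopes there are $R(P)$, $1-R(P)$ and $1$. A prime on them will denote the right derivative, so $K'(w)=\mu((w,\infty])$. We write $[F]_I$ for the mean slope of a function $F$ over an interval $I$.

## 4. Transport of the Density across Rays

### 4.1 A monotonicity formula

Consider an observer moving to the left at speed $w_0$. The next lemma says that, up to an explicit error, the slower mass on the right and the faster mass on the left can only increase. It plays the role of the almost-monotonicity formulas of Martel and Merle [15], but requires no closeness to a soliton.

**Lemma 2.** *Let $P=(x,t)$ and $P'=(x-w_0\Delta t,\,t+\Delta t)$, with $t\ge0$ and $w_0,\Delta t>0$. Denote increments from $P$ to $P'$ by $\delta$. Put*
$$g=\log\big(1+e^{2G-2\eta|w-w_0|\Delta t}\big),\qquad E=\langle d_P+g\rangle.$$
*For compact intervals $I\subset(0,w_0)$ and $J\subset(w_0,\infty)$,*
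$$\delta\big(R-[K^+]_I\big)\ge-\frac{E(\max I)}{|I|},\qquad\delta[K^-]_J\ge-\frac{E(\min J)}{|J|}.\tag{4.1}$$

*Proof.* Let $\Pi(\lambda)$ be the transfer matrix of (3.1) from $P$ to $P'$. It is holomorphic for $\lambda\ne0$ and unitary for real $\lambda\neq0$. Thus $\log\|\Pi\|$ is continuous and subharmonic for $\lambda\ne0$, and it vanishes on the real axis.

On a half-annulus, $\log\|\Pi\|$ lies below the harmonic function with the same boundary values. The first sine coefficient of that function has the form $c_1|\lambda|+c_2/|\lambda|$, so its average $\langle\cdot\rangle$ is affine in $w$. Hence $\langle\log\|\Pi\|\rangle$ is convex in $w$, and
$$\ell(w)=\langle\log\|\Pi\|\rangle(w)-2N\Delta t\,|w-w_0|$$
is convex on each side of $w_0$. The Hermitian parts of the matrices in (3.1) give $\log\|\Pi\|\le\eta(w_0+w)\Delta t$, so
$$\ell(w)\le4N\Delta t\min\{w,w_0\}.\tag{4.2}$$

Take the upper sign for $w<w_0$ and the lower sign for $w>w_0$. Then
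$$\|\Pi\|\ge\frac{\|\psi^\pm(P')\|}{\|\psi^\pm(P)\|}=e^{\eta|w-w_0|\Delta t-\delta A^\pm}.$$
Cramer's rule gives
$$\|\Pi\|\le|a|^{-1}\big\{\|\psi^\pm(P')\|\,\|\psi^\mp(P)\|+\|\psi^\mp(P')\|\,\|\psi^\pm(P)\|\big\}.$$
The first term, including the factor $|a|^{-1}$, is $e^{d_P}$ times the lower bound. The ratio of the second term to the first is at most $e^{2G-2\eta|w-w_0|\Delta t}$. Averaging the logarithms, we obtain
$$-\delta K^\pm\le\ell\le-\delta K^\pm+E.\tag{4.3}$$

By (4.2) and (4.3), $\ell(0+)=0$ and $\lim_{w\downarrow0}\ell(w)/w\ge-\delta R$. Convexity gives $[\ell]_I\ge-\delta R$. On $(w_0,\infty)$, $\ell$ is convex and bounded above, so $[\ell]_J\le0$. Inserting (4.3) at the endpoints of $I$ and $J$ gives (4.1). ∎

### 4.2 Limit along a ray

**Proposition 1.** *We have $\mu(\{\infty\})=0$, and $R(-wt,t)\to\mu((0,w))$ as $t\to\infty$ whenever $w\in(0,\infty)$ is not an atom of $\mu$.*

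*Proof.* Fix compact intervals $I\subset(0,w)$ and $J\subset(w,\infty)$. Apply Lemma 2 to $P=(x_0,0)$ and $P'=(-wt,t)$. As $t\to\infty$, $w_0\to w$, and $\langle g\rangle\to0$ at the endpoints of $I$ and $J$ by dominated convergence.

In the first inequality, use $R(P')\ge R(P')-[K^+_{P'}]_I$, let $t\to\infty$, and then let $x_0\to-\infty$. In the last limit $R(P)\to1$, $K_P^+\to K$ and $\langle d_P\rangle\le K-K_P^+\to0$. This gives
$$\liminf R(-wt,t)\ge1-[K]_I.$$
In the second inequality, use $1-R(P')\ge[K^-_{P'}]_J$ and let $x_0\to+\infty$ instead. This gives
$$\limsup R(-wt,t)\le1-[K]_J.$$
Letting $I$ and $J$ approach $w$ proves the limit.

Finally, average $R(x,t)=R(x,0)+\int_0^tj(x,r)\,dr$ over $x\in[-2wt,-wt]$. By (1.2) and (2.1), $R(-2wt,t)\ge R(-wt,0)-C/w$. Letting $t\to\infty$ and then $w\to\infty$ excludes an atom at infinity. ∎

### 4.3 Variation along a ray

Convergence of the density is not enough for the sample paths. We need the following bound on its variation.

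**Proposition 2.** *Let $0<c<1/2$ and $\tau_k\in[k^{15},k^{15}+1]$. Put $P_k(y)=\tau_k(y-1,y)$ and*
$$\rho_k=\int_c^{1-c}|R(P_{k+1}(y))-R(P_k(y))|\,dy.$$
*Then $\sum_k\rho_k<\infty$.*

*Proof.* Take $k$ large. For fixed $y$, the points $P_k=P_k(y)$ lie on the ray of speed $w_0=(1-y)/y$, and $\Delta t\ge ck^{14}$ between $P_k$ and $P_{k+1}$. Define
$$\sigma_k^+=R(P_k)-(K^+_{P_k})'(w_0),\qquad\sigma_k^-=(K^-_{P_k})'(w_0),\qquad K_P^0=K_P^++K_P^-=K-\langle d_P\rangle.$$
Then $\sigma_k^\pm\in[0,1]$ and
$$R(P_k)=\sigma_k^+-\sigma_k^-+(K^0_{P_k})'(w_0).$$

For $\varepsilon\in[k^{-2},2k^{-2}]$, take $I=[w_0-2\varepsilon,w_0-\varepsilon]$ and $J=[w_0+\varepsilon,w_0+2\varepsilon]$, and set
$$\mathcal E_k=\mu([w_0-2\varepsilon,w_0+2\varepsilon])+\frac1\varepsilon\sum_{i=\pm1,\pm2}\langle d_{P_k}+d_{P_{k+1}}+g\rangle(w_0+i\varepsilon).$$
For $P=P_k$ or $P_{k+1}$ we have $[K_P^0]_I-[K_P^0]_J\le\mathcal E_k$. By concavity, for each of $K_P^+,K_P^-,K_P^0$, the derivative at $w_0$ is within $\mathcal E_k$ of its mean slopes over $I$ and $J$. In particular $(K_P^0)'(w_0)$ is within $2\mathcal E_k$ of $[K]_I$. Lemma 2 now gives $\delta\sigma^\pm\ge-3\mathcal E_k$, and hence
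$$|\delta R|\le\delta\sigma^++\delta\sigma^-+16\mathcal E_k.\tag{4.4}$$

The first two terms do not depend on $\varepsilon$, and they telescope in $k$. It remains to show that $\mathcal E_k$, averaged over $\varepsilon$ and integrated over $y$, is $O(k^{-2})$.

The term containing $\mu$ contributes $O(k^{-2})$ by Fubini's theorem. The other terms contribute at most $Ck^4\iint_{\mathcal A}\eta F\,d^2\lambda$. Here $\mathcal A$ is a fixed half-annulus, and
$$F=\int_c^{1-c}(d_{P_k}+d_{P_{k+1}})\,dy+\log\big(1+e^{2G-2c\eta k^{12}}\big).$$
One factor $k^2$ comes from $1/\varepsilon$, and the other from the average over $\varepsilon$. We claim that
$$F\le C\min\Big\{1+G,\ \frac{(1+G)^2}{\eta k^{12}}\Big\}.$$
For the integral this follows from $d\le G$ and Lemma 1, since $dy=dt/\tau_k$. The logarithm is always at most $1+2G$. It is at most $e^{-c\eta k^{12}}$ when $2G\le c\eta k^{12}$, and otherwise we may multiply $1+2G$ by $2G/(c\eta k^{12})>1$. This proves the claim.

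Use the second bound for $\eta\ge k^{-6}$. Use the first bound and the Cauchy–Schwarz inequality for $\eta<k^{-6}$. By (3.7), both regions contribute $O(k^{-6})$ to $\iint\eta F$, as required. ∎

## 5. Asymptotic Velocities of Sample Paths

**Theorem 2.** *For every solution satisfying (1.2) and every smooth bounded $D\ge0$, the limit*
$$V=\lim_{t\to\infty}X_t/t$$
*exists almost surely and lies in $(-\infty,0)$. It has the law of $-1/(4|z|^2)$, where $z$ is distributed according to the measure $\nu$ in (3.6).*

We observe the path when it first reaches the lines $t-x=\tau$. Let $\theta(\tau)$ be the value of $t_s$ at the first $s$ with $t_s-x_s\ge\tau$. By (2.5) and the Borel–Cantelli lemma, $W_T=o(T)$ almost surely, so $\theta(\tau)$ is finite.

The function $\theta$ is nondecreasing, so it is almost surely continuous at each $\tau$ outside a countable set. Choose the $\tau_k$ of Proposition 2 outside that set. The corresponding hitting times of $X^n$ then converge almost surely to $\theta(\tau_k)$.

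In §§5.1–5.3 we work with $X^n$ and omit the index $n$, except on $\rho_k^n$, which is $\rho_k$ formed with $R_n$. We fix $c\in(0,1/2)$ and take $k$ large. Constants are independent of $n$ and $k$.

### 5.1 The chain of first passages

Put
$$\theta_k=\inf\{t\ge0:t-X_t\ge\tau_k\},\qquad z_k=(X_{\theta_k},\theta_k),\qquad h_k=\tau_k^{2/3}.$$
Let $Y_k$ be the point of $[c,1-c]$ nearest to $\theta_k/\tau_k$, and let $\Delta Y_k=Y_{k+1}-Y_k$. The sequence $z_k$ is a Markov chain.

Consider the event that $W_{3\tau_k}\le h_k$ and $W_T\le T/2$ for all $T\ge3\tau_k$. By (2.4) and a dyadic sum, it fails with probability at most $Ck^{-5}$. On this event, if $\theta_k\le\tau_k$, then
$$t-X_t\ge\tau_k\ \text{ for all }t\ge\theta_k+h_k,\qquad0\le\theta_{k+1}-\theta_k\le\tau_{k+1}-\tau_k+h_k.\tag{5.1}$$
If $\theta_k>\tau_k$, then $Y_k=Y_{k+1}=1-c$. Consequently
$$\mathbb E(\Delta Y_k)^2\le Ck^{-2}.\tag{5.2}$$

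The function $r_k(y)=R(P_k(y))=\mathbb P(y\tau_k-X_{y\tau_k}<\tau_k)$ is nonincreasing. For $c\le y<1-c$, the definition of $\theta_k$ and (5.1) give
$$r_k(y+h_k/\tau_k)-Ck^{-5}\le\mathbb P(Y_k>y)\le r_k(y).$$
Integrating in $y$, we obtain
$$\int|\mathbb P(Y_{k+1}>y)-\mathbb P(Y_k>y)|\,dy\le\rho_k^n+Ck^{-5}.\tag{5.3}$$
Thus $|\mathbb EH(Y_{k+1})-\mathbb EH(Y_k)|$ has the same bound for every $1$-Lipschitz function $H$.

### 5.2 Preservation of order

**Lemma 3.** *Let $\Phi(Y_k,\dots,Y_{k_2})\in[0,1]$ be measurable and nondecreasing in each argument, and let $u(z)=\mathbb E[\Phi\mid z_k=z]$. Then*
$$\mathbb E[u(z_k)\Delta Y_k]\le\rho_k^n+Ck^{-5}.\tag{5.4}$$

*Proof.* For a state $z=(x,t)$, let $\beta(z)$ be the probability that the path started at $z$ satisfies $t'-X_{t'}<\tau_k$ at some $t'\ge t+h_k$. Put $\beta_k=\beta(z_k)1_{\{\theta_k\le\tau_k\}}$. By the strong Markov property and (5.1), $\mathbb E\beta_k\le Ck^{-5}$.

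Let $z'=(t'-\tau_k,t')$ with $t'\ge t+h_k$, and drive the paths from $z$ and $z'$ by the same Brownian motion. Except on an event of probability $\beta(z)$, the first path is weakly to the left of the second at time $t'$. It stays so by pathwise uniqueness, and hence it reaches every line $t-x=\tau_l$, $l\ge k$, no later than the second. Therefore
$$u(z)\le u(z')+\beta(z).$$

Define
$$\tilde u(y)=\inf\{u(t'-\tau_k,t'):t'\ge y\tau_k\}\qquad(c<y\le1-c),$$
with $\tilde u=0$ for $y\le c$ and $\tilde u=1$ for $y>1-c$. This function is nondecreasing, and the preceding comparison gives
$$\tilde u(Y_k)\le u(z_k)\le\tilde u(Y_k+h_k/\tau_k)+\beta_k.$$
The primitive $H$ of $\tilde u$ is convex, nondecreasing and $1$-Lipschitz. Using the left inequality when $\Delta Y_k<0$ and the right one otherwise, we find
$$u(z_k)\Delta Y_k\le H(Y_{k+1})-H(Y_k)+h_k/\tau_k+\beta_k.$$
Take expectations and apply (5.3). ∎

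### 5.3 A maximal inequality

Fix $k_1<k_2$ and $b\in[0,1]$. For $k_1\le k\le k_2$ let
$$U_k=\mathbb P\Big(\max_{k\le l\le k_2}Y_l\ge b\ \Big|\ z_k\Big),\qquad\Delta U_k=U_{k+1}-U_k.$$
This is a supermartingale with values in $[0,1]$. Since $1-U_k$ is a submartingale in $[0,1]$, we have $\sum\mathbb E(\Delta U_k)^2\le1$. The conditional mean of $\Delta U_k$ vanishes on $\{Y_k<b\}$, so $\mathbb E[(Y_k-b)\Delta U_k]\le0$. Hence
$$\mathbb E[(Y_{k+1}-b)U_{k+1}]-\mathbb E[(Y_k-b)U_k]\le\mathbb E[U_k\Delta Y_k]+\mathbb E[\Delta Y_k\Delta U_k].$$

Put $\Lambda=\sum_{k=k_1}^{k_2}\rho_k^n+k_1^{-1/2}$. By Lemma 3, (5.2) and the Cauchy–Schwarz inequality, the right side sums to at most $C\Lambda$. The left side sums to
$$\mathbb E(Y_{k_2}-b)_+-\mathbb E(Y_{k_1}-b)_++\mathbb E[(b-Y_{k_1})_+U_{k_1}].$$
The difference of the first two terms is $O(\Lambda)$ by (5.3). Thus, for $0<\varepsilon<1$,
$$\mathbb P\Big(Y_{k_1}\le b-\varepsilon,\ \max_{k_1\le k\le k_2}Y_k\ge b\Big)\le C\Lambda/\varepsilon.$$

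For downward excursions, take instead $U_k=\mathbb P(\min_{k\le l\le k_2}Y_l\le b\mid z_k)$. Lemma 3 applies to $1-U_k$, and (5.3) bounds $|\mathbb E\Delta Y_k|$. Together they give $\mathbb E[U_k(-\Delta Y_k)]\le2\rho_k^n+Ck^{-5}$, so the same argument applies to $-Y_k$. Summing over a grid of values $b$ with spacing $\varepsilon$ yields
$$\mathbb P\Big(\max_{k_1\le k\le k_2}|Y_k-Y_{k_1}|>2\varepsilon\Big)\le\frac C{\varepsilon^2}\Big(\sum_{k=k_1}^{k_2}\rho_k^n+k_1^{-1/2}\Big).\tag{5.5}$$

### 5.4 Proof of Theorem 2

Let $n\to\infty$ in (5.5). Since $\rho_k^n\to\rho_k$, Fatou's lemma gives the same inequality for the process of Theorem 1, with $\rho_k$ on the right. Now let $k_2\to\infty$ and then $k_1\to\infty$. By Proposition 2, $Y_k$ converges almost surely.

This holds for every rational $c\in(0,1/2)$. Since $\theta$ is monotone and $\tau_{k+1}/\tau_k\to1$, it follows that
$$\min\{\theta(\tau)/\tau,\,1\}\to Y\in[0,1]\quad\text{a.s.}$$

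Put $\tau=t-X_t$. Then $\tau\ge t-x_0-W_{t+1}=(1-o(1))t$, and
$$\theta(\tau)\le t\le\theta(\tau+W_{t+1}+1).$$
Hence $t/\tau\to Y$, which means that $X_t/t\to1-1/Y\in[-\infty,0]$ almost surely.

Finally, $\mathbb P(X_t/t>-w)=R(-wt,t)$ by Theorem 1. Proposition 1 identifies the law of $-V$ as $\mu$, which is carried by $(0,\infty)$. ∎

## 6. Discussions and Conclusions

We have associated a stochastic process with every smooth finite-energy solution of the SG equation, and shown that almost every path selects a velocity. The law of this velocity depends only on $|a|$ in the upper half-plane. In particular, it does not depend on the strength of the noise or on the positions of the solitons.

For a single kink, $\nu$ is a point mass and $X_t/t\to v$ almost surely. This proves the behavior observed numerically for the kink in [6], with the initial point drawn from $p(\cdot,0)$.

For a solution consisting of $L$ kinks or antikinks, $a(\lambda)=\prod_l(\lambda-i\kappa_l)/(\lambda+i\kappa_l)$, and the velocities are $v_l=-1/(4\kappa_l^2)$. Theorem 2 gives
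$$\mathbb P(V=v_l)=\frac{|v_l|^{-1/2}}{\sum_{i=1}^L|v_i|^{-1/2}}.$$
The case $L=2$ settles the two-soliton question raised in [6]. A breather with eigenvalues $\pm\xi+i\kappa$ contributes probability $32N\kappa$ at the velocity $-1/\{4(\xi^2+\kappa^2)\}$. Radiation contributes through the integral term of (3.6). Infinitely many eigenvalues, multiple eigenvalues and coinciding velocities are all allowed.

The periodic waves also treated in [6] have infinite energy and lie outside our setting. We have not obtained a rate of convergence, or a bound on the distance between a path and the soliton whose velocity it takes. The Lax pair enters the path analysis only through Propositions 1 and 2, so analogous estimates would extend the result to other conservation laws with a flux of one sign.
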